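# TORUS FIBRATIONS AND KÄHLER MANIFOLDS OF $\pi_1$-GENERAL TYPE.

Claude

*Autonomous unpublished manuscript*

## 0 - Introduction.

Let $X$ be a connected compact Kähler manifold, with Kodaira dimension $\kappa(X)$, Albanese torus $Alb(X)$ and universal cover $\widetilde X$. One calls $X$ of **$\pi_1$-general type** when the compact analytic subsets of positive dimension do not cover $\widetilde X$.

Below, a *cover* is connected, finite and étale, and a *fibration* is a surjective holomorphic map with connected fibres. A *torus submersion* is a submersion of compact manifolds whose fibres are complex tori. A manifold is *toral* if it has a cover bimeromorphic to a torus.

Campana and Zhang [CZ] formulated the following conjecture, due to Kollár [K93] in the projective case.

**Conjecture 0:** *If $X$ is of $\pi_1$-general type, then $\kappa(X)\geq 0$, and a cover of $X$ is bimeromorphic to a manifold $X'$ whose Iitaka fibration is a torus submersion $X'\to Y'$, with $Y'$ projective, of general type and of $\pi_1$-general type.*

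We give a simpler proof of their two theorems.

**Theorem 0:** *Conjecture 0 is true in each of these cases:*

*1. $X$ is projective, $K_X$ is nef, and abundance holds (so that $K_X$ is semiample).*

*2. $X$ is projective of dimension three.*

*3. $X$ is non-projective of dimension three.*

**Theorem 1:** *In dimension three, one can arrange in addition that either $X'\cong Alb(X')\times_{Alb(Y')}Y'$, or $Y'$ is a curve of genus at least $2$ and all fibres of $X'\to Y'$ are Abelian surfaces.*

All cases will be deduced from one statement, valid in every dimension.

**Theorem 2:** *Let $f:X\to Y$ be a fibration of compact Kähler manifolds. Assume that $X$ is of $\pi_1$-general type, and that the very general fibre is toral. Then:*

*1. A cover of $X$ is bimeromorphic over $Y$ to a torus submersion $X'\to Y'$, with $Y'$ generically finite over $Y$. Here $X'$ and $Y'$ are Kähler, $Y'$ is of $\pi_1$-general type, and the monodromy group on $H_1$ of the fibres is torsion-free.*

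*2. If $\kappa(X)=\dim Y$, then $Y'$ is projective of general type, and $X'\to Y'$ is the Iitaka fibration.*

This statement is essentially due to Kollár [K93, 6.3 and 5.9] for projective $X$, and to Nakayama [N, 8.6 and 8.7] in general. Our contribution is a short proof, which uses neither result. Summing over local multisections maps $X$ onto a torus submersion $P$. An averaged Kähler form then makes $P$ flat, and the periods of this flat structure specify the required cover. No singular fibre is ever examined.

The proof in [CZ] quotes [K93, 6.3] in the projective case. For non-projective threefolds it treats each value of $\kappa$ separately. It relies on the classification in [CP], solvable Kähler groups, relative Albanese maps, untwisted models and the theory of elliptic surfaces. None of these is needed here, nor is the minimal model program for Kähler threefolds. The main results we do quote are stated in 1.1.

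Several ideas are borrowed.

- Killing the local monodromy by a Hodge substructure and a level structure comes from [K93]. The determinant argument in 6.1 comes from [D71].
- Cycle spaces are used in 6.3 as in the work of Fujiki and Campana (see [C85]). Averages of local multisections of Kähler torus fibrations appear in [CKV].
- Averaging a Kähler form over a torus is classical; compare [Bl] and [Cl] for Kähler torus bundles. A cocycle like that of 5.1 is obtained in [JL] from Saito's decomposition theorem.
- The result of §4 is from [C95], and its proof is Gromov's Poincaré series argument [G]. In §3 we combine the count of holomorphic forms of [CZ] with a reduction close to that of [HPR].

We first deduce Theorem 0, following its three cases, and postpone the technical proofs to §§4–6.

## §1 - $X$ PROJECTIVE, WITH $K_X$ SEMIAMPLE.

By [C94], $X$ is of $\pi_1$-general type exactly when $\pi_1(\hat Z)\to\pi_1(X)$ has infinite image for every irreducible subvariety $Z$ of positive dimension through a very general point, $\hat Z$ being the normalisation. This property is invariant under covers and bimeromorphic maps. It passes to the very general fibre of a fibration, and it excludes uniruledness.

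Resolutions are always made by blowing up, so our models remain Kähler.

**1.1 Quoted results.** Manifolds are compact Kähler in (A)–(D).

**(A)** If $\kappa(F)=0$, the Albanese map of $F$ is a fibration ([Kaw], [W, Theorem C]). So it is bimeromorphic if it is generically finite.

**(B)** A fibration $X\to Y$ with very general fibre $F$ satisfies $\kappa(X)\geq\kappa(F)+\kappa(Y)$ if $X$ and $Y$ are projective with $Y$ of general type [V], or if $\dim X=3$ ([Fu], [U]).

**(C)** Let $F$ be of dimension at most two [BPV], or a projective threefold. If $F$ is not uniruled, then $\kappa(F)\geq0$ ([Mi], [Mo]). If $\kappa(F)=0$, then $\pi_1(F)$ is virtually abelian ([NS]; see also [K95, Ch. 4]). The last conclusion holds in any dimension when $K_F$ is torsion [B].

**(D)** The irreducible components of the Douady space are compact [F].

**(E)** For a polarised real variation of Hodge structure on a Zariski open subset of a compact Kähler manifold, the Hodge components of a global flat section are flat ([S, 7.22], [D87, §1]).

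**1.2 Lemma:** *If $F$ is of $\pi_1$-general type, $\kappa(F)=0$ and $\pi_1(F)$ is virtually abelian, then $F$ is toral.*

**Proof:** After a cover, $\pi_1(F)$ is free abelian, hence equal to $\pi_1(Alb(F))$. The fibre of the Albanese map through a very general point is therefore zero-dimensional there, and (A) applies. $\square$

**1.3 Reduction.** Apply Theorem 2 to a smooth model of the Iitaka fibration. It shows that *Conjecture 0 holds for $X$ as soon as $\kappa(X)\geq 0$ and the very general fibre $F$ of this fibration is toral.* Recall that $\kappa(F)=0$.

When $K_X$ is semiample, $\kappa(X)\geq0$ and $K_F$ is torsion. So $F$ is toral by (C) and 1.2, which proves case 1.

## §2 - PROJECTIVE THREEFOLDS.

Since $X$ is not uniruled, (C) gives $\kappa(X)\geq0$. It also shows that $\pi_1(F)$ is virtually abelian. Case 2 follows from 1.2 and 1.3.

(Virtual abelianity for $\kappa=0$ has recently been announced in all dimensions [O]. We make no use of this.)

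## §3 - NON-PROJECTIVE THREEFOLDS.

**3.1 Case $\kappa(X)\geq1$.** Here $\dim F\leq2$, and we conclude by (C), 1.2 and 1.3.

**3.2 Case $\kappa(X)\leq0$.** We show that $X$ is toral. We have $\chi(\mathcal O_X)=0$ by 4.1, $h^{2,0}\geq1$ by Kodaira's projectivity criterion, and $h^{3,0}\leq1$. Hence
$$h^{1,0}=1+h^{2,0}-h^{3,0}\geq1 .$$

Let $f:X\to Y$ be a smooth model of the Stein factorisation of the Albanese map. Then $\dim Y\geq1$. Also $\kappa(Y)\geq0$, because $Y$ has a generically finite map into a torus. The very general fibre $F$ has $\kappa(F)\geq0$ by (C). So (B) forces $\kappa(X)=\kappa(F)=0$, and $F$ is toral by (C) and 1.2.

Take $X'\to Y'$ as in Theorem 2. Again $Y'$ has a generically finite map into a torus, and $\kappa(Y')=0$ by (B). By (A), the map $Y'\to Alb(Y')$ is bimeromorphic.

Bounded holomorphic functions on $\widetilde{Y'}$ are thus constant, and so is the period map of $X'\to Y'$. By 5.2, after a cover of $Y'$, we have $X'\cong Alb(X')\times_{Alb(Y')}Y'$. This is bimeromorphic to $Alb(X')$, which proves case 3.

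## §4 - THE EULER CHARACTERISTIC.

**4.1 Proposition ([C95]):** *If $X$ is of $\pi_1$-general type and not projective, then $\chi(\mathcal O_X)=0$.*

**Proof:** Being Kähler and not projective, $X$ is not Moishezon. After blowing up, its algebraic reduction is a fibration with fibres of positive dimension.

Suppose $\chi(\mathcal O_X)\neq0$. By Atiyah's theorem [A], this number is the $L^2$-index of the Dolbeault complex of $\widetilde X$. So $\widetilde X$ carries a nonzero $L^2$ harmonic $(0,p)$-form for some $p$, and its conjugate is holomorphic.

Take a maximal family of $L^2$ holomorphic $p$-forms which are independent over the meromorphic functions, and let $s\in H^0(\widetilde X,\bigwedge^r\Omega^p)$ be their wedge product. By maximality, the translates $\gamma^*s$, for $\gamma\in\pi_1(X)$, are meromorphic multiples of $s$. By the mean value inequality the forms are bounded, $s$ is $L^2$, and the series
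$$\Theta_k=\sum_\gamma(\gamma^*s)^{\otimes k},\qquad k\geq2,$$
converge locally uniformly to invariant sections.

The power sums of a summable family $(a_\gamma)$ determine its nonzero terms: they are the Taylor coefficients of $\sum a_\gamma/(1-a_\gamma z)$, whose poles are the $1/a_\gamma$. In particular some $\Theta_k$ is nonzero. Consider the meromorphic function $u=s^{\otimes k}/\Theta_k$ on $\widetilde X$. The sums
$$\sum_\gamma u(\gamma x)^j=\Theta_{jk}/\Theta_k^{\otimes j},\qquad j\geq1,$$
are meromorphic functions on $X$. They are therefore constant on a very general fibre $Z$ of the algebraic reduction.

Let $Z'$ be a component of the preimage of $Z$ in $\widetilde X$. Then $u$ takes only countably many values on $Z'\setminus\{\Theta_k=0\}$. So it is constant there, and nonzero since $Z$ is very general. But the stabiliser of $Z'$ in $\pi_1(X)$ is infinite, which contradicts $\sum_\gamma|u(\gamma x)|<\infty$. $\square$

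## §5 - TORUS SUBMERSIONS.

**5.0 Situation.** Let $p:P\to Y$ be a torus submersion with $Y$ Kähler. Assume that there is a generically finite surjective holomorphic map $\varphi:X\to P$, with $(X,\omega)$ compact Kähler.

We write $\Lambda$ for the local system $H_1(P_y,\mathbb Z)$, and also for its stalk at a base point. As a real bundle, $E=p_*T_{P/Y}$ is $\Lambda_{\mathbb R}$. Flat local sections of $\Lambda_{\mathbb R}$ are holomorphic sections of $E$. So, locally over $Y$, the compact group $\Lambda_{\mathbb R}/\Lambda$ acts on $P$ by holomorphic translations.

**5.1 Lemma:** *1. $P$ is Kähler.*

*2. There are an integer $k\geq1$ and a cocycle $c:\pi_1(P)\to\Lambda$ such that $c(\lambda)=k\lambda$ for $\lambda\in\Lambda=\pi_1(P_y)$.*

*3. If $P$ is of $\pi_1$-general type, so is $Y$.*

**Proof:** Choose a smooth closed real $(1,1)$-form cohomologous to the current $\varphi_*\omega$. Average it under $\Lambda_{\mathbb R}/\Lambda$, locally over $Y$. The averages glue to a closed $(1,1)$-form $\alpha$. Its restrictions to the fibres are translation invariant, and define a flat alternating form $Q$ on $\Lambda_{\mathbb R}$.

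For general $y$, the form $\alpha|_{P_y}$ is the average of the current $\varphi_*(\omega|_{\varphi^{-1}(P_y)})$, since both are invariant and have the same class. This current is positive, and strictly so on an open set. Hence $\alpha|_{P_y}$ is positive definite. Being flat, $Q$ is nondegenerate everywhere, so $\alpha$ is positive on every fibre by continuity. Adding a large multiple of a Kähler form pulled back from $Y$ proves 1.

Let $\tau:T_P\to T_{P/Y}$ be the $\alpha$-orthogonal projection, viewed as a $1$-form with values in $p^*\Lambda_{\mathbb R}$. For a flat local section $v$, we have $Q(v,\tau)=\iota_v\alpha$. This form is closed, by invariance of $\alpha$ and Cartan's formula. Thus $d\tau=0$.

The periods of $\tau$ give a cocycle $\pi_1(P)\to\Lambda_{\mathbb R}$ which is the identity on $\Lambda$. In terms of the values on a finite set of generators, such cocycles are the solutions of a system of linear equations with integer coefficients. So there is a rational solution, and clearing denominators gives 2.

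Finally, $\ker\tau$ is integrable and transverse to the compact fibres. It is a complex subbundle, because $\alpha$ has type $(1,1)$. Its leaves are therefore holomorphic unramified coverings of $Y$. Thus every point of $\widetilde P$ lies in the image of a holomorphic map $\widetilde Y\to\widetilde P$ with discrete fibres. If compact analytic subsets of positive dimension cover $\widetilde Y$, they also cover $\widetilde P$. This gives 3. $\square$

The form $Q$ is a real polarisation. It defines a period map from $\widetilde Y$ to the Siegel space $\mathfrak S$, the bounded domain of symmetric complex matrices of operator norm $<1$. The monodromy group $\Gamma$ preserves $\Lambda$, so it is discrete in $Sp(Q)$.

*In the rest of this section, $\Gamma$ is assumed torsion-free.* It then acts freely on $\mathfrak S$, and we get a holomorphic map of manifolds $\mu:Y\to\mathfrak S/\Gamma$.

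**5.2 Lemma:** *If the period map is constant, then $P\cong Alb(P)\times_{Alb(Y)}Y$ after base change by a cover of $Y$.*

**Proof:** The group $\Gamma$ fixes a point, so it is trivial and $c$ is a homomorphism. The subgroup $c^{-1}(k\Lambda)$ has finite index and contains $\Lambda$, so it corresponds to a cover of $Y$. After this base change, $c/k$ is a retraction onto $\Lambda$, and $\pi_1(P)=\Lambda\times\pi_1(Y)$.

The fibres of $Alb(P)\to Alb(Y)$ are now tori with lattice $\Lambda$. The Albanese map sends each fibre of $p$ isomorphically onto one of them. $\square$

**5.3 Lemma** (compare [K93, 5.9])**:** *If $\kappa(P)=\dim Y$, then $p$ is the Iitaka fibration, and $Y$ is projective of general type.*

**Proof:** We have $K_P=p^*(K_Y+\mu^*L)$, where $L$ is the Hodge line bundle on $\mathfrak S/\Gamma$. Its curvature is the invariant Kähler form. By hypothesis $K_Y+\mu^*L$ is big. So $p$ is the Iitaka fibration, and $Y$ is Moishezon, hence projective.

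We may blow up $Y$ and factor $\mu$ into a fibration $Y\to W$ of projective manifolds and a generically immersive map $\nu:W\to\mathfrak S/\Gamma$. The very general fibre of $Y\to W$ is of general type, since $\mu^*L$ is trivial on it. By (B), it remains to see that $W$ is of general type when $\dim W>0$.

The curvature $\theta$ of $\nu^*L$ is semipositive and generically positive, so $\nu^*L$ is big. Where $\nu$ is an immersion, $\theta$ inherits from $\mathfrak S$ nonpositive bisectional curvature and a negative upper bound for its holomorphic sectional curvature. Hence $Ric(\theta)\leq-\varepsilon\theta$ there, for some $\varepsilon>0$.

If $e^u$ is the local density of $\theta^{\dim W}$, this reads $i\partial\bar\partial u\geq\varepsilon\theta$. Since $u$ is locally bounded above, the inequality extends to $W$ in the sense of currents. So $K_W$ is the sum of a pseudoeffective class and a positive multiple of $\nu^*L$, and is big. $\square$

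## §6 - PROOF OF THEOREM 2.

**6.0 Situation.** Let $Y^*$ be the set of regular values of $f$, and put $X^*=f^{-1}(Y^*)$. Let $M$ be the kernel of the surjection $\pi_1(X^*)\to\pi_1(X)$. Let $F$ be a very general fibre, of dimension $g$.

Choose a Galois cover $\hat F\to F$ bimeromorphic to a torus $T=Alb(\hat F)$. The Galois group acts faithfully on $T$. Dividing by the subgroup acting by translations, we may assume that it acts faithfully on $\Lambda=\pi_1(\hat F)=\pi_1(T)$.

Then $\Lambda$ consists of the elements of $\pi_1(F)$ having finitely many conjugates, so it is characteristic. The corresponding subgroups of the groups $\pi_1(X_{f(x)},x)$ thus form a local system on $X^*$. Its stalks are the first homology groups of covers of the fibres. It is therefore a variation of Hodge structure, with a real polarisation $Q$ induced by a Kähler form of $X$.

The natural map $\Lambda\to\pi_1(X^*)$ transforms monodromy into conjugation, and $\pi_1(F)$ acts on $\Lambda$ by conjugation.

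**6.1 Lemma:** *$M$ acts trivially on $\Lambda$.*

**Proof:** Let $N\subset\Lambda_{\mathbb R}$ be spanned by the elements $\gamma\lambda-\lambda$, for $\gamma\in M$ and $\lambda\in\Lambda$. These elements map to $1$ in $\pi_1(X)$, so $N\cap\Lambda$ has finite image there. The $Q$-orthogonal of $N$ is the space $U$ of $M$-invariants. Let $C$ denote the complex structure of $\Lambda_{\mathbb R}$.

The subspace $N$ is rational, and it is monodromy invariant because $M$ is normal. A generator $e$ of its top exterior power is thus invariant up to sign. By (E), applied to $e\otimes e$, the tensor $Ce\otimes Ce$ is flat. So $CN$ is monodromy invariant too.

Now $CN$ is the orthogonal complement of $U$ for the Hodge metric $Q(\cdot,C\cdot)$. Hence $\Lambda_{\mathbb R}=U\oplus CN$, and
$$N=\sum_{\gamma\in M}(\gamma-1)CN\subset CN .$$

Thus $N$ is a complex subspace, and defines a subtorus of $T$. The strict transform of a very general translate gives a subvariety of $X$, through a very general point, whose normalisation has finite $\pi_1$-image in $\pi_1(X)$. Therefore $N=0$. $\square$

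So $\pi_1(X)$ acts on $\Lambda$. Replace $X$ by the cover defined by the kernel of $\pi_1(X)\to GL(\Lambda/3\Lambda)$, and $f$ by a smooth model of the Stein factorisation.

By Minkowski's lemma, the kernel of $GL(\Lambda)\to GL(\Lambda/3\Lambda)$ is torsion-free. So the monodromy group $\Gamma$ is now torsion-free. The same lemma shows that $\pi_1(F)/\Lambda$ embeds in $GL(\Lambda/3\Lambda)$, so $F$ has been replaced by $\hat F$.

The first Betti number and the degree of the Albanese map are constant in a smooth family. Hence *every smooth fibre $X_y$ now has a bimeromorphic Albanese map*, and $\Lambda$ comes from the local system $H_1(X_y,\mathbb Z)$ on $Y^*$.

By Hironaka's flattening theorem [H], we can choose the model so that $f$ factors into a bimeromorphic map $X\to X_0$ and an equidimensional map $X_0\to Y$.

**6.2 Lemma:** *The family of tori $Alb(X_y)$, $y\in Y^*$, extends to a torus submersion $J\to Y$ with a zero section, and $J$ is Kähler.*

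**Proof:** Let $D\subset Y\setminus Y^*$ be a prime divisor. A small loop around a component of $f^{-1}(D)$ dominating $D$ belongs to $M$, and maps to a positive power of a small loop around $D$. By 6.1, the local monodromy around $D$ has finite order. It is trivial because $\Gamma$ is torsion-free. So $\Lambda$ and $Q$ extend to $Y$.

The local period maps are bounded, so they extend holomorphically. By the maximum principle for the operator norm, the extensions take their values in $\mathfrak S$. This defines $J$.

Over a ball $B$, we have a real trivialisation $J|_B=B\times\Lambda_{\mathbb R}/\Lambda$ in which the slices $B\times\{t\}$ are complex submanifolds. So $Q$ defines a global closed $(1,1)$-form on $J$, positive on the fibres. Since $Y$ is compact Kähler, so is $J$. $\square$

Tori contain no rational curves. Consequently:

$(*)$ *A meromorphic map from a manifold to $J$ is holomorphic if its composite with $J\to Y$ is.*

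For $x,x'$ in the same smooth fibre $X_y$, let $\delta(x,x')\in J_y$ be the image of $x'$ under the Albanese map based at $x$.

**6.3 Lemma:** *The map $\delta$ is meromorphic: its graph has analytic closure in $X\times X\times J$.*

**Proof:** For $x\in X^*$, let $Z_x\subset X\times J$ be the graph of $\delta(x,\cdot)$. These submanifolds form a smooth family. They lie in an irreducible component $\mathcal D$ of the Douady space of $X\times J$, which is compact by (D). Consider the compact analytic set
$$R=\{(x,Z)\in X\times\mathcal D\ :\ (x,0_{f(x)})\in Z\subset X_{f(x)}\times J_{f(x)}\}.$$

If $(x',Z)\in R$ is close to $(x,Z_x)$, then $Z$ is the graph of a holomorphic map $X_{f(x')}\to J_{f(x')}$. This map sends $x'$ to $0$, and induces the identity of $\Lambda$ by continuity. So $Z=Z_{x'}$.

The pairs $(x,Z_x)$ thus form an open and closed subset of the part of $R$ above $X^*$. Their closure is an irreducible component of $R$. Pull the universal family back to this component, take its main component, and project to $X\times X\times J$. The image is analytic, and is the closure of the graph of $\delta$. $\square$

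**6.4 Lemma:** *There are a torus submersion $P\to Y$, locally isomorphic to $J$ with translations as transition maps, an integer $m\geq1$, and a holomorphic map $\varphi:X\to P$ over $Y$ which induces multiplication by $m$ on $\Lambda$ on every smooth fibre.*

**Proof:** Let $y\in Y$ be arbitrary. Since $X_0\to Y$ is equidimensional, a neighbourhood of a point of $X_0$ above $y$ is a finite branched covering of $B\times\Delta^g$. Here $B$ is a ball around $y$ and $\Delta^g$ is a polydisc. For general $t$, the preimage of $B\times\{t\}$ in $X$ is a closed analytic subset $S\subset f^{-1}(B)$ meeting the general fibre in $m_B\geq1$ points.

For $x$ in such a fibre, put
$$\varphi_B(x)=\sum_{s\in S\cap X_{f(x)}}\delta(s,x).$$
This is the trace of a meromorphic map along a proper generically finite map, so it is meromorphic. By $(*)$ it extends to a holomorphic map $\varphi_B:f^{-1}(B)\to J|_B$. By continuity, on every smooth fibre we have
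$$\varphi_B(x')-\varphi_B(x)=m_B\,\delta(x,x').$$

Cover $Y$ by finitely many such balls. Multiplying the $\varphi_B$ by integers, we may assume that all $m_B$ equal $m$. Then $\varphi_B-\varphi_{B'}$ is constant on the smooth fibres. It descends to a meromorphic section of $J$ over $B\cap B'$, which is holomorphic by $(*)$.

These sections form a cocycle. Glue the $J|_B$ by the corresponding translations to obtain $P$. The $\varphi_B$ then glue to $\varphi$. $\square$

**6.5 End of the proof.** The map $\varphi$ is surjective and generically finite, so we are in Situation 5.0. Take $c$ and $k$ from 5.1. The group $\pi_1(P)$ acts on the finite set $\Lambda/km\Lambda$ by $v\mapsto\gamma v+c(\gamma)$. The stabiliser of $0$ has finite index, and meets $\Lambda$ in $m\Lambda$.

Let $P_1\to P$ be the corresponding cover. It is a torus submersion over a cover $Y_1$ of $Y$, and its fibres have lattice $m\Lambda$. Let $X_1$ be a component of $X\times_PP_1$. This is a cover of $X$.

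For $y\in Y^*$, the map $\varphi$ sends $\pi_1(X_y)$ isomorphically onto $m\Lambda$. So each component of the fibre of $X_1$ above $y$ is a copy of $X_y$, and its map to a fibre of $P_1\to Y_1$ is an isomorphism on $\pi_1$. This map is therefore the Albanese map, and is bimeromorphic.

Let $Y'$ be a resolution of the Stein factorisation of $X_1\to Y_1$. We have just shown that
$$X_1\dashrightarrow X':=P_1\times_{Y_1}Y'$$
is bimeromorphic on the general fibre over $Y'$. Hence it is bimeromorphic.

The map $X'\to Y'$ is a torus submersion whose monodromy group is a subgroup of $\Gamma$. Resolving $X_1\dashrightarrow X'$ puts it in Situation 5.0. The remaining assertions of Theorem 2 are then given by 5.1 and 5.3. $\square$

## §7 - PROOF OF THEOREM 1.

Let $X'\to Y'$ be the submersion obtained in 1.3. The first alternative is clear if $\kappa(X)$ is $0$ or $3$. By 5.2, it holds after a cover whenever the period map is constant.

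If $\kappa(X)=2$, the $j$-invariant of the fibres is a holomorphic function on the compact manifold $Y'$. So the period map is constant.

If $\kappa(X)=1$, then $Y'$ is a curve of genus at least $2$, and the fibres are two-dimensional tori. By (E), the monodromy invariants $I\subset H^2(X'_y,\mathbb Q)$ form a Hodge substructure whose decomposition is independent of $y$. There are two possibilities.

- If $I^{2,0}\neq0$, the line $H^{2,0}(X'_y)=\bigwedge^2H^{1,0}(X'_y)$ is flat. Then so is $H^{1,0}(X'_y)$, and the period map is constant.
- If $I^{2,0}=0$, then $I$ has type $(1,1)$ on every fibre. Since $I_{\mathbb R}$ contains the restriction of a Kähler class of $X'$, every fibre has a rational Kähler class. So every fibre is an Abelian surface. $\square$
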